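\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Krull Semidomains Beyond the Bi-UF Positive Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subsemiring of a field is called a semidomain. The Bi-UF Positive Conjecture, recently proved by Graia, characterizes $\nn_0$ among positive semirings by the factoriality of its two monoids. In this paper, we classify the semidomains whose additive monoid embeds in a free commutative monoid and whose multiplicative monoid is Krull. They are the semirings of totally nonnegative integers of totally real number fields, and the factorial ones correspond to the fields of narrow class number one. For semidomains of algebraic numbers, we give a classification with no additive hypothesis. We also characterize $\nn_0$ under much weaker assumptions than factoriality, and we show by examples that the most natural further extensions are false.
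\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

A semidomain $S$, that is, a subsemiring of a field, carries two monoids: the additive monoid $(S,+)$ and the multiplicative monoid $S^\bullet=S\setminus\{0\}$. Both are unique factorization monoids (UFMs) when $S=\nn_0$. Distributivity makes it hard for the two monoids to be well behaved at the same time, and one would like to know exactly what a good divisibility theory in $S^\bullet$ forces on $S$.

Baeth, Chapman, and Gotti conjectured that $\nn_0$ is the only positive semiring (subsemiring of $\rr_{\ge0}$) for which both monoids are UFMs~\cite[Conjecture~7.7]{BCG21}. After the rational monogenic case~\cite{DGZ26}, the quadratic monogenic case~\cite{GGHL26}, and the finitely generated algebraic case~\cite{BGK26} had been settled, Graia proved this Bi-UF Positive Conjecture in full~\cite[Theorem~4.3]{Graia26}.

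Several extensions have followed. As reported in~\cite{GGP26}, Panse replaced positivity by additive reducedness. Gotti, Graia, and Panse then proved that a semidomain whose two monoids are length-factorial is either $\nn_0$ or a unique factorization domain~\cite[Theorem~1.1]{GGP26}. Positive semirings whose two monoids are Krull are the subject of a preprint of Bilakanti, Gotti, Kandasamy, and Polo~\cite{BGKP26}. We have seen only part of that preprint, and we claim no novelty for the positive case of Corollary~\ref{c:bi-krull} below. On the purely multiplicative side, Deng, Gotti, and Zeng~\cite{DGZ26} determined when $\nn_0[q]^\bullet$ is factorial or Krull for $q\in\qq_{>0}$, and Dani, Gotti, Li, and Paladiya~\cite{DGLP26} began the study of $\nn_0[\alpha]^\bullet$ for algebraic $\alpha$.

In this paper, we obtain the Bi-UF theorem as one case of a classification. Reduced factorial, length-factorial, finitely generated, and Krull additive monoids of semidomains all embed in free commutative monoids, and this embedding is the only additive assumption in our main result, Theorem~\ref{t:main}. \emph{A semidomain $S$ has $(S,+)$ embeddable in a free commutative monoid and $S^\bullet$ Krull if and only if $S$ is isomorphic to the semiring $\oo_K^+$ of totally nonnegative integers of a totally real number field $K$. Moreover, $S^\bullet$ is then a UFM if and only if $K$ has narrow class number one.} The arithmetic of $\oo_K^+$ is classical (see~\cite[Section~2.11]{GH06}); the point is that there are no other examples. For semidomains of algebraic numbers, Theorem~\ref{t:algebraic} needs no additive assumption: $S^\bullet$ is Krull exactly when $S$ is cut out of a Dedekind domain by sign conditions.

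We also weaken the hypotheses that characterize $\nn_0$. By Theorem~\ref{t:n0}, when $(S,+)$ is reduced and is Krull, length-factorial, or finitely generated, it suffices that $S^\bullet$ satisfy the ascending chain condition on divisorial ideals. When $S^\bullet$ is Krull and $(S,+)$ is atomic, it suffices that a single additive atom be prime. If $(S,+)$ is reduced and Krull while $S^\bullet$ is merely seminormal, then exactly one new family appears, and it comes from real quadratic orders (Theorem~\ref{t:seminormal}).

It is natural to hope that additive atomicity alone would suffice in Theorem~\ref{t:main}, or that Theorem~\ref{t:algebraic} would extend to transcendental semidomains. We disprove both statements, and we do not classify the transcendental Krull semidomains. We also show that neither factoriality hypothesis of the Bi-UF theorem can be relaxed to half-factoriality, even if the other one is kept. Earlier examples in which both monoids are half-factorial appear in~\cite[Example~4.6]{GPR24} and~\cite{GGHL26}.

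The identity $(1-a+a^2)(1+a)=1+a^3$ and the use of the additive cone come from~\cite{Graia26,GGP26}. Our main new tool is a continuity argument, which deforms such an identity until it produces an infinite chain of divisorial ideals. Section~\ref{s:prelim} contains the preliminaries, and Section~\ref{s:mori} develops this tool. We prove the classification in Section~\ref{s:classification}, return to $\nn_0$ in Section~\ref{s:n0}, and give the counterexamples in Section~\ref{s:examples}.

\section{General notation and preliminary lemmas} \label{s:prelim}

All monoids are commutative and cancellative. An atomic monoid is \emph{half-factorial} if all factorizations of a given element have the same length, and it is \emph{length-factorial} if they have pairwise distinct lengths. Let $M$ be a multiplicative monoid with quotient group $\gp(M)$. A \emph{divisorial ideal} of $M$ is a nonempty subset of $M$ that is an intersection of sets $gM$ with $g\in\gp(M)$. The monoid $M$ is \emph{Mori} if its divisorial ideals satisfy the ascending chain condition. It is \emph{completely integrally closed}, \emph{root-closed}, or \emph{seminormal} if it contains each $g\in\gp(M)$ that satisfies, respectively, $cg^n\in M$ for some $c\in M$ and all $n\in\nn$, or $g^n\in M$ for some $n\in\nn$, or $g^2,g^3\in M$. Each of these three properties implies the next. Finally, $M$ is \emph{Krull} if it is Mori and completely integrally closed. We use the following facts from~\cite[Chapter~2]{GH06}.

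\begin{enumerate}
\item[(F1)] Localizations of Mori (resp., Krull) monoids are Mori (resp., Krull). In a Mori monoid, a descending chain of divisorial ideals with nonempty intersection stabilizes.
\item[(F2)] $M$ is Krull if and only if $M=\{g\in\gp(M):\varphi_i(g)\ge0\text{ for all }i\}$ for some homomorphisms $\varphi_i\colon\gp(M)\to\zz$ of \emph{finite character}, meaning that each $g$ is annihilated by all but finitely many of them. The $\varphi_i$ can then be chosen so that each set $\{g:\varphi_i(g)\ge0\}$ is a localization of $M$.
\item[(F3)] If $\theta$ is a \emph{divisor homomorphism} from $M$ to a Krull monoid (so $\theta(a)\mid\theta(b)$ implies $a\mid b$), then $M$ is Krull. Suppose that, in addition, the target is free and each of its elements is a greatest common divisor of finitely many elements of $\theta(M)$. Then $M$ is a UFM if and only if $\theta$ is surjective. Every UFM is Krull.
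\end{enumerate}

For a semidomain $S$ of characteristic zero, we consider the following subsets of its field of fractions:
\[
R=S-S,\qquad A=\qq R,\qquad C=\{s/n:s\in S,\ n\in\nn\},\qquad G=\gp(S^\bullet).
\]
The monoid $C^\bullet=C\setminus\{0\}$ is a localization of $S^\bullet$, with quotient group $G$. The \emph{rank} of $(S,+)$ is $\dim_\qq A$. We write $x\le y$ if $y-x\in C$; this preorder is preserved by addition and by multiplication by elements of $C$. Additive maps $S\to\rr$ are extended $\qq$-linearly to $A$. When $A$ has finite dimension, we give it the topology induced by $A\otimes\rr$. We call $S$ \emph{additively reduced} if $S\cap(-S)=\{0\}$, and \emph{polyhedral} if there are additive maps $\varphi_i\colon R\to\zz$ of finite character such that
\begin{equation} \label{e:polyhedral}
C=\{x\in A:\varphi_i(x)\ge0\text{ for all }i\}.
\end{equation}

The first two lemmas adapt observations from~\cite{GGP26}.

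\begin{lemma} \label{l:reduced}
Let $S$ be a semidomain that is not a ring. Then $S$ has characteristic zero and $-1\notin C$. If $S^\bullet$ is root-closed, then $S$ is additively reduced.
\end{lemma}

\begin{proof}
If $-n\in S$ for some $n\in\nn$, then $-1=-n+(n-1)\in S$, and so $S$ is a ring. This proves the first assertion. If $u,-u\in S^\bullet$, then $-1\in G$ and $(-1)^2\in S^\bullet$, so root-closedness gives $-1\in S$.
\end{proof}

\begin{lemma} \label{l:polyhedral}
Let $S$ be an additively reduced semidomain. If $(S,+)$ is Krull, finitely generated, or length-factorial, then $S$ is polyhedral. If $S$ is polyhedral, then the maps in~\eqref{e:polyhedral} embed $(S,+)$ in a free commutative monoid.
\end{lemma}

\begin{proof}
The Krull case is (F2). The finitely generated case holds because a finitely generated rational cone is defined by finitely many integral inequalities. Suppose that $(S,+)$ is length-factorial, and consider the group of integral relations among its atoms. The sum of the coefficients is injective on this group, so the group is cyclic and involves only finitely many atoms. Hence $(S,+)$ is the direct sum of a finitely generated monoid and a free monoid, and $S$ is polyhedral. For the last assertion, an element annihilated by every $\varphi_i$ lies in $C\cap(-C)=\{0\}$.
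\end{proof}

The next lemma is in the spirit of Ostrowski's theorem.

\begin{lemma} \label{l:ostrowski}
Let $v\colon(\qq_{>0},\cdot)\to\zz$ be a homomorphism such that $v(b+c)\ge\min\{v(b),v(c)\}$ for all $b,c$. Then $v(p)=0$ for some prime $p$.
\end{lemma}

\begin{proof}
Since $v(1)=0$, the map $v$ is nonnegative on $\nn$. Suppose that $v(p)>0$ for every prime $p$. Set $\lambda=\inf_p v(p)/\log p\ge0$ and $\delta(x)=v(x)-\lambda\log x$. Then $\delta$ is a homomorphism that is nonnegative on $\nn$. It vanishes on at most one prime, because $\delta(p)=\delta(q)=0$ implies $p^{v(q)}=q^{v(p)}$. Choose distinct primes $p,q$ with $\eta=\min\{\delta(p),\delta(q)\}>0$. By the definition of $\lambda$, there is a prime $\ell$ such that $\kappa=\delta(\ell)/\log\ell$ satisfies $\kappa\log(pq)<\eta$.

Given $k\in\nn$, let $n$ be the least power of $\ell$ with $n\ge3(pq)^k$. By the Chinese remainder theorem, $n=b+c$ for some integers $b,c\ge n/3$ with $p^k\mid b$ and $q^k\mid c$. Both $v(b)$ and $v(c)$ are at least $\lambda\log(n/3)+k\eta$, and hence so is $v(n)$. Therefore
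\[
k\eta-\lambda\log3\le\delta(n)=\kappa\log n\le\kappa\big(k\log(pq)+\log(3\ell)\big),
\]
which is false for large $k$.
\end{proof}

\section{Two consequences of the Mori property} \label{s:mori}

Throughout this section, $S$ is a semidomain of characteristic zero such that $S^\bullet$ is Mori. We assume nothing about $(S,+)$.

\begin{lemma} \label{l:deformation}
Let $u,v,x,y\in C$ satisfy $x+y\ne0$ and $(u-v)(x+y)\in C$. Then $(u-tv)(x+sy)\in C$ for all rational numbers $s>0$ and $0\le t<1$.
\end{lemma}

\begin{proof}
For rational $t\in[0,1]$, set $J_t=\{w\in C:tvw\le uw\}$. These sets decrease as $t$ increases, all of them contain $x+y$, and $J_0=C$. If $z=u-tv$ is zero, then $J_t=C$. Otherwise $z(x+y)\in C^\bullet$, so $z\in G$ and $J_t\setminus\{0\}=C^\bullet\cap z^{-1}C^\bullet$. In both cases, $J_t\setminus\{0\}$ is a divisorial ideal of $C^\bullet$, which is a Mori monoid by (F1).

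For $s\in\qq_{>0}$, put $f(s)=\sup\{t:x+sy\in J_t\}$. Then $f(1)=1$, and it suffices to prove that $f$ is constant. Take $s<s'$ and set $\lambda=s'/s$, $w=x+sy$, and $w'=x+s'y$, so that $w\le w'\le\lambda w$. If $w\in J_t$, then
\[
tvw'\le\lambda tvw\le\lambda uw\le\lambda uw',
\]
and so $w'\in J_{t/\lambda}$. If $w'\in J_t$, then $tvw\le tvw'\le uw'\le\lambda uw$, and so $w\in J_{t/\lambda}$. It follows that $f$ is positive and that $|\log f(s)-\log f(s')|\le|\log s-\log s'|$. Thus $f$ extends continuously to $\rr_{>0}$.

If $f$ is not constant, then its values at rational points are dense in some interval. We can then choose rational numbers $s_k,t_k$ with $f(s_k)<t_k<f(s_{k+1})$ for all $k\in\nn$. Since $x+s_{k+1}y\in J_{t_k}\setminus J_{t_{k+1}}$, the divisorial ideals $J_{t_k}\setminus\{0\}$ form a strictly descending chain. All of them contain $x+y$, contradicting (F1).
\end{proof}

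Suppose that $S$ is not a ring, and take $a\in C$. Then $1+a\ne0$, so the lemma applies with $(u,v,x,y)=(1+a^2,a,1,a)$ and gives
\begin{equation} \label{e:cyclotomic}
(1-ta+a^2)(1+sa)\in C\qquad\text{for all rational } s>0 \text{ and } 0\le t<1.
\end{equation}

\begin{prop} \label{p:functional}
If $\varphi\colon S\to\rr_{\ge0}$ is additive and $\varphi(1)=0$, then $\varphi=0$. Consequently, if $(S,+)$ embeds in a free commutative monoid, then $R$ is a finitely generated abelian group.
\end{prop}

\begin{proof}
The first assertion is trivial when $S$ is a ring. Otherwise, apply $\varphi$ to~\eqref{e:cyclotomic} and let $s\to0$ and $t\to1$. This gives $\varphi(a)\le\varphi(a^2)$ in $\rr$ for all $a\in C$. Replacing $a$ by $a/n$, we get $n\varphi(a)\le\varphi(a^2)$ for all $n\in\nn$, and so $\varphi(a)=0$. If $(S,+)$ lies in a free commutative monoid, then only the finitely many coordinates that are nonzero at $1$ can be nonzero on $S$. Hence $R$ embeds in $\zz^m$ for some $m$.
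\end{proof}

\begin{prop} \label{p:open}
If $(S,+)$ has finite rank, then $C^\bullet=G$, and this set is open in $A$.
\end{prop}

\begin{proof}
Each element of $S^\bullet$ is invertible in the finite-dimensional algebra $A$. Thus $G\subseteq A^\times$, and multiplication by an element of $G$ is a homeomorphism of $A$. Since the cone $C$ spans $A$, its interior $C^\circ$ is nonempty. The group $G$ contains the nonempty open set $C^\circ\setminus\{0\}$, and so it is open.

Take $z=p/q\in G$ with $p,q\in S^\bullet$, and write $z=u-v$ with $u,v\in C$. Fix a nonzero $w\in C^\circ$. Then $qw\in C^\circ$, so $qw=\varepsilon+y$ for some $\varepsilon\in\qq_{>0}$ and $y\in C$. As $(u-v)(\varepsilon+y)=pw\in C$, Lemma~\ref{l:deformation} gives $(u-tv)(\varepsilon+sy)\in C$. Letting $s\to0$ and $t\to1$, we see that $z$ lies in the closure $\overline C$. Hence $G\subseteq\overline C$. Because $G$ is open, $z-\eta w\in\overline C$ for some $\eta\in\qq_{>0}$, and therefore $z\in\overline C+C^\circ\subseteq C$. Thus $G=C^\bullet$.
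\end{proof}

\section{The classification} \label{s:classification}

\begin{lemma} \label{l:number-field}
Let $S$ be a semidomain whose field of fractions is a number field $K$. If $S^\bullet$ is Krull, then $C$ contains every square of $K$, the equality $S=R\cap C$ holds, and $R$ is integrally closed.
\end{lemma}

\begin{proof}
Here $A=K$. By Proposition~\ref{p:open}, the group $G=C^\bullet$ contains $U\cap K$ for some symmetric open neighborhood $U$ of $1$ in $(K\otimes\rr)^\times$. If $r\in K^\times$, then $r^2$ lies in the identity component of $(K\otimes\rr)^\times$, so $r^2=u_1\cdots u_m$ with $u_j\in U$. By density, we can move $u_1,\dots,u_{m-1}$ slightly into $U\cap K$, adjusting $u_m$ within $U$ to keep the product fixed. Then $u_m\in K$ as well, and so $r^2\in C$.

Next take a nonzero $x\in R\cap C$, and write $x=a-b$ with $a,b\in S$. Since $C^\bullet$ is open, $nx-mb\in S$ for some $m,n\in\nn$, and hence $nx-b\in S$. Adding $b$ or $a$, we find that $nx$ and $(n+1)x$ belong to $S$. Therefore $Nx\in S$ for every sufficiently large integer $N$.

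By (F2), the monoid $S^\bullet$ is an intersection of localizations of the form $\{g\in G:v(g)\ge0\}$, where $v\colon G\to\zz$ is a homomorphism. Fix one of them. Together with $0$, it is a localization of the semiring $S$, so it is closed under addition. If $b,c\in\qq_{>0}$ and $v(b)\le v(c)$, it follows that $v(1+c/b)\ge0$, that is, $v(b+c)\ge v(b)$. Lemma~\ref{l:ostrowski} now provides a prime $p$ with $v(p)=0$. For large $k$ we have $p^kx\in S$, whence $v(x)=v(p^kx)\ge0$. As $v$ was arbitrary, $x\in S$. Thus $S=R\cap C$.

Finally, let $x\in K$ be integral over $R$, and choose a nonzero $c\in R$ with $cR[x]\subseteq R$. Since $C^\bullet$ is open and contains $1$, we have $y=x+N\in C^\bullet=G$ for some $N\in\nn$. Then $c^2y^n\in R\cap C=S$ for all $n\in\nn_0$. As $S^\bullet$ is completely integrally closed, $y\in S$, and so $x\in R$.
\end{proof}

Let $K$ be an algebraic extension of $\qq$, possibly of infinite degree. For a subring $D$ of $K$ and a (possibly empty) set $\Sigma$ of embeddings $K\to\rr$, put
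\[
D_\Sigma^+=\{x\in D:\sigma(x)\ge0\text{ for all }\sigma\in\Sigma\}.
\]
We count fields as Dedekind domains.

\begin{theorem} \label{t:algebraic}
Let $S$ be a semidomain of algebraic numbers with field of fractions $K$. Then $S^\bullet$ is Krull if and only if $S=D_\Sigma^+$ for some Dedekind domain $D$ with field of fractions $K$ and some set $\Sigma$ of real embeddings of $K$. In this case, $S^\bullet$ is a UFM if and only if every ideal of $D$ is generated by an element of $S$.
\end{theorem}

\begin{proof}
Assume that $S^\bullet$ is Krull. The field $K$ is the directed union of the number fields $L$ generated by finite subsets of $S$. Each inclusion $(S\cap L)^\bullet\to S^\bullet$ is a divisor homomorphism, so Lemma~\ref{l:number-field} applies to $S\cap L$. The three conclusions of that lemma pass to the directed union, and so they hold for $S$.

In particular, $C$ is a subsemiring of $K$ containing all squares. By the Artin--Schreier theorem~\cite[Section~1]{Lam83}, it is the intersection of the nonnegative cones of the orderings of $K$ that contain it (the empty intersection being $K$). Every ordering of $K$ is archimedean and so comes from a real embedding. Hence $S=R_\Sigma^+$ for some $\Sigma$. Since $R$ is integrally closed, $r\mapsto r^2$ is a divisor homomorphism $R^\bullet\to S^\bullet$, and so $R$ is a Krull domain. It is also a directed union of overrings of rings of integers of number fields, so it has dimension at most one. Thus $R$ is Dedekind.

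Conversely, let $S=D_\Sigma^+$. The map $x\mapsto xD$ is a divisor homomorphism from $S^\bullet$ to the free monoid of nonzero ideals of $D$, so $S^\bullet$ is Krull. A nonzero ideal $I$ contains some $m\in\nn$, and $I=mD+bD$ for some $b\in D$. For large $n$ we have $b+nm\in S^\bullet$, and $I$ is the greatest common divisor of $mD$ and $(b+nm)D$. The last assertion now follows from (F3).
\end{proof}

For a totally real number field $K$, let $\oo_K^+$ consist of $0$ and the totally positive elements of its ring of integers $\oo_K$.

\begin{theorem} \label{t:main}
For a semidomain $S$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $S^\bullet$ is Krull, and $(S,+)$ embeds in a free commutative monoid.
\item[(b)] $S^\bullet$ is Krull, and $(S,+)$ has finite rank and at least one atom.
\item[(c)] $S\cong\oo_K^+$ for some totally real number field $K$.
\end{enumerate}
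When they hold, $S^\bullet$ is a UFM if and only if $K$ has narrow class number one.
\end{theorem}

\begin{proof}
Assume (a). Then $S$ is not a ring, and $(S,+)$ has finite rank by Proposition~\ref{p:functional}. A nonzero element of least length in the free monoid is an atom of $(S,+)$, so (b) holds.

Assume (b). Then $S$ is not a ring, so it is additively reduced of characteristic zero by Lemma~\ref{l:reduced}, and $K=A$ is a number field. Theorem~\ref{t:algebraic} gives $S=D_\Sigma^+$ with $\oo_K\subseteq D$ and $\Sigma\neq\emptyset$. No nonzero $x\in D$ satisfies $|\sigma(x)|<1$ for all $\sigma\in\Sigma$. Indeed, otherwise $a=ax^2+a(1-x^2)$ would be a nontrivial additive decomposition of every $a\in S^\bullet$.

If some archimedean place of $K$ were missing from $\Sigma$, then Minkowski's convex body theorem would produce such an $x$ in $\oo_K$. Hence $K$ is totally real and $\Sigma$ consists of all its embeddings. If there were some $y\in D\setminus\oo_K$, then the fractional ideals $(\oo_K+y\oo_K)^k\subseteq D$ would have norms tending to zero, and Minkowski's theorem would again produce such an $x$. Hence $D=\oo_K$, which proves (c).

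Assume (c). Then $S^\bullet$ is Krull by Theorem~\ref{t:algebraic}. If $\delta_1,\dots,\delta_d\in\oo_K^+$ form a $\qq$-basis of $K$, then $x\mapsto(\Tr(\delta_ix))_i$ embeds $(\oo_K^+,+)$ in $\nn_0^d$. This proves (a). Finally, by Theorem~\ref{t:algebraic}, the monoid $S^\bullet$ is a UFM exactly when every nonzero ideal of $\oo_K$ has a totally positive generator.
\end{proof}

For instance, $K=\qq(\sqrt2)$ and $K=\qq(\sqrt5)$ give positive semirings with unique multiplicative factorization whose additive monoids lie in $\nn_0^2$.

\section{The Bi-UF theorem under weaker hypotheses} \label{s:n0}

\begin{theorem} \label{t:n0}
An additively reduced semidomain $S$ is isomorphic to $\nn_0$ if and only if it satisfies one of the following conditions.
\begin{enumerate}
\item[(1)] $S^\bullet$ is Mori and $S$ is polyhedral; the latter holds whenever $(S,+)$ is Krull, finitely generated, or length-factorial.
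\item[(2)] $S^\bullet$ is Krull, and $(S,+)$ is atomic and has at least one prime element.
\item[(3)] $S^\bullet$ is Krull, and $(S,+)$ is half-factorial of finite rank.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly $\nn_0$ satisfies all three conditions. We treat them in turn.

\smallskip
\textsc{Case 1:} condition (1) holds. By Lemma~\ref{l:polyhedral} and Proposition~\ref{p:functional}, the group $R$ is finitely generated. Hence $C$ is a pointed cone defined by finitely many rational inequalities. If $\dim A\ge2$, then $C$ contains a nonzero point of its boundary, contradicting Proposition~\ref{p:open}. Thus $A=\qq$, so $R=\zz$ and $S=\nn_0$.

\smallskip
\textsc{Case 2:} condition (2) holds. Let $p$ be an additive prime. The number $\varphi(x)$ of copies of $p$ in an additive factorization of $x\in S$ does not depend on the factorization, so $\varphi$ is additive and nonzero. Proposition~\ref{p:functional} gives $\varphi(1)>0$. Also $1$ is an additive atom, since a decomposition of $1$ would yield one of $p$. Hence $p=1$, and $x-\varphi(x)\in C$ for all $x\in C$.

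Suppose that $S\ne\nn_0$. Then $\varphi(a)=0$ for some $a\in S^\bullet$. Applying Proposition~\ref{p:functional} to $x\mapsto\varphi(ax)$, we get $\varphi(aS)=0$. Taking $t=1/2$ and $s=1/4$ in~\eqref{e:cyclotomic} shows that $8-2a+7a^2+2a^3\in C$. The value of $\varphi$ at this element is $8$, and so $a(w-2)\in C$, where $w=7a+2a^2\in S^\bullet$. Multiplying by $7+2a$ gives $w(w-2)\in C$. For $z=w-1$, it follows that
\[
zw=w(w-2)+w\in C^\bullet\qquad\text{and}\qquad z^2=w(w-2)+1\in C^\bullet.
\]
Thus $z\in G$. Since $C^\bullet$ is Krull and hence root-closed, $z\in C$. This contradicts $\varphi(z)=-1$.

\smallskip
\textsc{Case 3:} condition (3) holds. By Theorem~\ref{t:main}, we may assume that $S=\oo_K^+$. Additive length is an additive map, so it equals $x\mapsto\Tr(\delta x)$ for some $\delta\in K^\times$. It is nonnegative on $\oo_K^+$, so $\delta$ is totally positive. Hence only finitely many elements of $\oo_K^+$ have length one. However, $1$ is an additive atom as in Case~2, and therefore so is the square of every unit of $\oo_K$. By Dirichlet's unit theorem, $K=\qq$.
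\end{proof}

\begin{cor} \label{c:bi-krull}
Let $S$ be a semidomain such that $(S,+)$ is Krull or length-factorial. Then $S^\bullet$ is Krull if and only if $S\cong\nn_0$ or $S$ is a Krull domain.
\end{cor}

\begin{proof}
If $S^\bullet$ is Krull and $S$ is not a ring, apply Lemma~\ref{l:reduced} and Theorem~\ref{t:n0}(1). The converse is clear.
\end{proof}

If $S^\bullet$ is length-factorial, then it is a UFM~\cite[Corollary~5.4]{BVZ23}. Thus the corollary contains both~\cite[Theorem~4.3]{Graia26} and~\cite[Theorem~1.1]{GGP26}.

Condition (1) keeps only the Mori half of the Krull property. We now drop that half and weaken the other half to seminormality. The next lemma is a geometric form of a familiar phenomenon: a polynomial with a negative coefficient may have powers with no negative coefficients, so that $\nn_0[x]^\bullet$ is not root-closed~\cite{CF19}. For a subspace $V$ of $A$, let $V^2$ denote the span of all products of two elements of $V$.

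\begin{lemma} \label{l:facet}
Let $S$ be additively reduced and polyhedral, with $S^\bullet$ seminormal. Let $V$ be a finite-dimensional subspace of $A$ spanned by $C\cap V$, and let $W$ be the hyperplane of $V$ spanned by a facet $F$ of the cone $C\cap V$. Then some map $\varphi_i$ in~\eqref{e:polyhedral} vanishes on $W^2$ but not on $V^2$.
\end{lemma}

\begin{proof}
Suppose not. Take $f$ in the relative interior of $F$ and $e\in(C\cap V)\setminus W$. Every element of $F$ is bounded above by a multiple of $f$. Hence, if $\varphi_i(f^2)=0$, then $\varphi_i$ vanishes on $W^2$, and so on $V^2$. By finite character, there is $N\in\nn$ with $ef\le Nf^2$ and $e^2\le Nf^2$. Then $ef^2\le Nf^3$ and $e^3\le N^2f^3$. For $x=f-\varepsilon e$ with $\varepsilon\in\qq_{>0}$, we obtain
\[
x^2\ge(1-2\varepsilon N)f^2\qquad\text{and}\qquad x^3\ge(1-3\varepsilon N-\varepsilon^3N^2)f^3.
\]
If $\varepsilon$ is small, then $(nx)^2,(nx)^3\in S^\bullet$ for some $n\in\nn$. Seminormality gives $x\in C$, which is impossible because $x$ and $e$ lie on opposite sides of $W$.
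\end{proof}

For $x$ in a real quadratic field, let $x'$ denote its conjugate.

\begin{theorem} \label{t:seminormal}
Let $S$ be an additively reduced semidomain such that $(S,+)$ is Krull. Then $S^\bullet$ is seminormal if and only if $S\cong\nn_0$ or $S\cong\{x\in\oo:x-|x'|\in\rr_{\ge0}\}$ for a seminormal order $\oo$ in a real quadratic field. In the latter case, $S^\bullet$ is completely integrally closed if and only if $\oo$ is maximal.
\end{theorem}

\begin{proof}
Since $(S,+)$ is Krull, $S$ is polyhedral and $S=R\cap C$. Assume that $S^\bullet$ is seminormal.

Suppose first that $a\in S$ is transcendental, and let $V_j$ be the span of $1,a,\dots,a^j$. Let $m$ be the number of maps $\varphi_i$ that are nonzero on $V_1$, and set $n=m+2$. The facets of the pointed cone $C\cap V_n$ are cut out by some of the $\varphi_i$, and these span the dual of $V_n$, which has dimension $m+3$. Those among them that vanish on $V_1$ span a space of dimension at least $3$, so one of them, say $\varphi$, does not vanish on $V_{n-2}$. Let $k$ be least with $\varphi(a^k)\ne0$, so that $2\le k\le n-2$. Then $W=V_n\cap\ker\varphi$ contains a polynomial in $a$ of every degree in $E=\{0,\dots,n\}\setminus\{k\}$. As $0,1,n-1,n\in E$, we have $E+E=\{0,\dots,2n\}$. Hence $W^2=V_{2n}=V_n^2$, contradicting Lemma~\ref{l:facet}.

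Thus $S$ is algebraic. Let $L$ be a field of degree $d\ge2$ generated by finitely many elements of $S$. Lemma~\ref{l:facet}, with $V=L$, gives a nondegenerate form $(x,y)\mapsto\varphi_i(xy)$ on $L$ that has a totally isotropic hyperplane. Hence $d-1\le d/2$, and so $d=2$. Therefore $K=A$ is $\qq$ or a quadratic field. Only finitely many $\varphi_i$ are nonzero, so $R$ is an order $\oo$ in $K$. If $K=\qq$, then $S=\nn_0$.

Let $K$ be quadratic. By Lemma~\ref{l:facet}, if $f$ spans one of the two boundary rays of $C$, then so does $f^2$, and this is the other ray unless $f$ is rational. If neither ray were $\qq_{\ge0}$, then $f^4\in\qq_{>0}f$, and so $f^3\in\qq_{>0}$. As $f$ is quadratic, we would have $f^3=q^3$ with $q\in\qq_{>0}$, whence $f^2+qf+q^2=0$, contradicting additive reducedness. Thus $C=\qq_{\ge0}+\qq_{\ge0}f$ with $f^2\in\qq_{>0}$. After embedding $K$ in $\rr$ so that $f$ is positive, $C$ consists of the elements $x$ with $x-|x'|\in\rr_{\ge0}$.

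It remains to compare $S=\oo\cap C$ with $\oo$. Choose $m\in\nn$ with $m\oo_K\subseteq\oo$. Each $x\in\oo_K$ is congruent modulo $m\oo_K$ to some $y\in C^\bullet$. If $x^2,x^3\in\oo$, then $y^2,y^3\in S$; so $\oo$ is seminormal if $S^\bullet$ is. Also $my^n\in S$ for all $n$; so $\oo=\oo_K$ if $S^\bullet$ is completely integrally closed. For the converses, take $x\in G$, which is a positive real number. If $\oo$ is seminormal and $x^2,x^3\in S$, then $x\in\oo$ and $|x'|/x$ is at most $1$, so $x\in S$. If $\oo=\oo_K$ and $cx^n\in S^\bullet$ for all $n$, then $x\in\oo_K$ and the numbers $(|x'|/x)^n$ are bounded, so again $x\in S$.
\end{proof}

In particular, $\nn_0[\sqrt2]$ is additively free and multiplicatively completely integrally closed. Hence the Mori hypothesis in Theorem~\ref{t:n0}(1) cannot be replaced by complete integral closedness.

\section{Three counterexamples} \label{s:examples}

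The first example shows that the additive hypothesis of Theorem~\ref{t:main} cannot be replaced by the finite factorization property, and that Theorem~\ref{t:algebraic} fails for transcendental semidomains.

\begin{prop} \label{p:ff}
There is a positive semiring $S$ of infinite rank such that $S^\bullet$ is a UFM, every element of $S$ has finitely many additive divisors, and $S$ is not the intersection of a subring of its field of fractions with a set of nonnegative cones of orderings.
\end{prop}

\begin{proof}
Let $S$ consist of $0$ and all $f\in\zz[x,x^{-1}]$ that are positive on $(0,\infty)$ and whose highest exponent is nonnegative. This is a semiring, and evaluation at $\pi$ embeds it in $\rr_{\ge0}$. By unique factorization in $\zz[x]$, the monoid $S^\bullet$ is free on $x$ together with the elements $p/x^{\deg p}$, where $p\ne x$ runs over the irreducibles of $\zz[x]$ that are positive on $(0,\infty)$.

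An additive divisor $g$ of $f$ lies between $0$ and $f$ on $(0,\infty)$, so its exponents lie between the lowest and highest exponents of $f$. Hence $g$ is determined by its values at a fixed finite set of positive integers. These values are bounded and have bounded denominators, so there are finitely many possibilities for $g$. Finally, $x^{-1}=(1+x^{-1})-1$ lies in every ring containing $S$ and is positive in every ordering in which $x$ is positive, but $x^{-1}\notin S$.
\end{proof}

The second example shows that finite rank is needed in Theorem~\ref{t:n0}(3). It uses Kantorovich's integral version of the Bernstein polynomials (see~\cite{Ferguson06}).

\begin{prop} \label{p:hf-uf}
There is a positive semiring $S\ne\nn_0$ such that $(S,+)$ is half-factorial and $S^\bullet$ is a UFM.
\end{prop}

\begin{proof}
Set $\theta=1/\pi$, and let $S$ consist of $0$ and all $f\in\zz[x]$ that are positive on $[0,\theta]$. Evaluation at $\theta$ embeds $S$ in $\rr_{\ge0}$. The monoid $S^\bullet$ is free on the irreducibles of $\zz[x]$ that are positive on $[0,\theta]$. The additive map $f\mapsto f(0)$ sends $S^\bullet$ to $\nn$, so it suffices to decompose each $f\in S$ with $f(0)\ge2$.

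Extend $f/f(0)$ from $[0,\theta]$ to a continuous function $F$ on $[0,1]$ with $F(1)=0$, and put
\[
g_m=\sum_{k=0}^m\left\lfloor\binom mkF(k/m)\right\rfloor x^k(1-x)^{m-k}\in\zz[x].
\]
On $[0,1]$, this differs from the $m$-th Bernstein polynomial of $F$ by at most $\sum_{k=1}^{m-1}x^k(1-x)^{m-k}$, which is at most $1/m$. Hence $g_m\to F$ uniformly. For large $m$, both $g_m$ and $f-g_m$ are positive on $[0,\theta]$, and so they belong to $S^\bullet$.
\end{proof}

The last example splits elements by adjoining generic factors, a device familiar from the work of Roitman~\cite{Roitman93}.

\begin{prop} \label{p:uf-hf}
There is a positive semiring $S\ne\nn_0$ such that $(S,+)$ is free and $S^\bullet$ is half-factorial.
\end{prop}

\begin{proof}
We build a chain of countable positive semirings $S_n$, with $R_n=S_n-S_n$, that have the following properties.
\begin{enumerate}
\item[(i)] $(S_n,+)$ is free on a set $B_n$ containing $1$.
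\item[(ii)] There is a map $\delta\colon S_n^\bullet\to\nn_0$, positive on $B_n\setminus\{1\}$, with $\delta(ab)=\delta(a)+\delta(b)$ and $\delta(a+b)=\max\{\delta(a),\delta(b)\}$.
\item[(iii)] $R_n/pR_n$ is an integral domain for every prime $p$.
\end{enumerate}
The basis and the map $\delta$ at each stage will extend those at the previous stage. For $s\in S_n^\bullet$, let $c(s)$ be the greatest common divisor of its coordinates. Begin with $S_0=\nn_0[\pi]$, where $\delta$ is the degree in $\pi$.

Given $S_n$ and $s\in S_n^\bullet$ with $c(s)=1$ and $\delta(s)\ge2$, choose a positive real number $y$ transcendental over $R_n$. Set $z=s/y$ and $S_{n+1}=S_n[y,z]$. Then $(S_{n+1},+)$ is free on the elements $b$, $by^i$, and $bz^i$, with $b\in B_n$ and $i\in\nn$. For a nonzero Laurent polynomial in $y$ over $S_n$, define $\delta(\sum a_iy^i)=\max\{\delta(a_i)+i:a_i\ne0\}$. No cancellation occurs in $S_n$, so both identities in (ii) persist. Moreover, $\delta(y)=1$ and $\delta(z)=\delta(s)-1\ge1$, so (ii) holds. Since $s$ is nonzero in the domain $R_n/pR_n$, the natural map $R_{n+1}/pR_{n+1}\to(R_n/pR_n)[y,y^{-1}]$ is injective. This gives (iii).

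By a diagonal enumeration, we can arrange that every $s$ in $S=\bigcup_nS_n$ with $c(s)=1$ and $\delta(s)\ge2$ is split at some stage. The monoid $(S,+)$ is free, and $c$ is multiplicative by (iii). Let $\Omega(m)$ count the prime factors of $m\in\nn$ with multiplicity. Then $\ell(s)=\delta(s)+\Omega(c(s))$ defines a homomorphism $S^\bullet\to\nn_0$ that vanishes only at $1$. If $\ell(s)\ge2$, then either $s$ is a proper multiple of a rational prime or $s$ has been split. Hence the atoms of $S^\bullet$ are the elements with $\ell(s)=1$, and $S^\bullet$ is half-factorial.
\end{proof}

\end{document}
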